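\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm,itemsep=1mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DQ}{\mathbb{DQ}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pH}{{}^{\mathrm p}\mathcal{H}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
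\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}

\title{Tautological torsion on symplectic surfaces and $\chi$-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's $\chi$-independence conjecture for one-dimensional sheaves on a quasi-projective symplectic surface, at the level of mixed Hodge modules on the Chow variety. We show that affinized BPS cohomology is the torsion of a single tautological class of degree four in the Borel--Moore homology of the stack of all pure sheaves. The Hecke operators that add or remove a point visibly preserve this torsion. Two of them satisfy the relation of the Weyl algebra, and periodicity in the Euler characteristic then forces one of the two to be invertible.
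\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a smooth connected quasi-projective complex surface with a symplectic form. Fix a smooth projective compactification $\overline S$ and a polarization $H$ of it. The main case is that of a K3 or Abelian surface, where $S=\overline S$. Let $\alpha\in\HH^2(\overline S,\Z)$ be the class of a nonzero effective one-cycle contained in $S$, and let $B$ be the Chow variety of all such cycles of class $\alpha$. For each integer $n$, the $H$-semistable one-dimensional sheaves of class $\alpha$ and Euler characteristic $n$, with proper support in $S$, have a moduli space $M_n$. The support map $\pi\colon M_n\to B$ is projective.

The singularities of $M_n$ vary with $n$ and $H$. This paper concerns an invariant of the map $\pi$ that does not.

\subsection{BPS sheaves and Toda's conjecture}
Cohomological Donaldson--Thomas theory of the threefold $S\times\A^1$ produces a pure Hodge module $\BPS_n$ on $M_n$, see \S\ref{sec:BPS}. Put
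\[
\Psi_n=\bigoplus_{i\in\Z}\pH^i(\pi_*\BPS_n)[-i].
\]
Following Maulik and Toda \cite{MT18}, Gopakumar--Vafa invariants are read off from the Euler characteristics of the stalks of these summands. Toda conjectured that the outcome is the same for all $n$, see \cite[conj.~1.2]{T23}.

Statements of this kind were proved by Maulik and Shen for toric del Pezzo surfaces and twisted Higgs bundles \cite{MS}, and by Kinjo and Koseki for Higgs bundles \cite{KK}. For symplectic surfaces, Davison, Hennecart, Kinjo, Schiffmann and Vasserot proved that $\Psi_n$ itself depends neither on $n$ nor on $H$, see \cite[thm.~1.2, \S5]{DHKSV}. They report an independent proof by Groechenig, Wyss and Ziegler, which goes through $p$-adic integration \cite{GWZ}.

\subsection{Main theorems}
Our purpose is to give a simpler proof of this theorem. Fix a very ample line bundle $A$ on $\overline S$, unrelated to $H$, and set $\beta=c_1(A)$ and $m=\alpha\cdot\beta>0$.

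\begin{theorem}[=Theorem~\ref{thm:main}]\label{thmintro:main}
The complex of mixed Hodge modules $\Psi_n$ does not depend on $H$. For every $n$, the length one Hecke operator $\se$ attached to $\beta$ induces an isomorphism $\Psi_n\to\Psi_{n+1}$.
\end{theorem}

No primitivity or genericity is assumed. The proof rests on the following description of $\Psi_n$. Let $\cM_n$ be the stack of all pure sheaves of class $(\alpha,n)$. In \S\ref{sec:taut} we define tautological classes $u\in\HH^2(\cM_n)$ and $c\in\HH^4(\cM_n)$. Let $T_n$ be the $c$-power torsion in the Borel--Moore homology of $\cM_n$ relative to $B$, see \eqref{eq:Tn}. Its definition does not involve $H$.

\begin{theorem}[=Theorem~\ref{thm:torsion}]\label{thmintro:torsion}
For every polarization, restriction to the semistable locus yields an isomorphism $T_n\cong\Psi_n\otimes\Q[u]$.
\end{theorem}

\subsection{Main ideas}
There are three steps.

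First, $c$ acts injectively wherever the universal sheaf splits into two nonzero pieces. This is an instance of the Atiyah--Bott lemma \cite{AB}, and the idea of detecting stabilizers by torsion goes back to Quillen \cite{Q}. It gives Theorem~\ref{thmintro:torsion} on the semistable locus.

Second, torsion classes extend uniquely across each unstable stratum. The obstruction to deforming a sheaf is traceless, by Mukai \cite{Mu} and Artamkin \cite{Ar}. This provides a cosection, as in the work of Kiem and Li \cite{KL}, which makes the Gysin restriction to the stratum divisible by an Euler class. The quotient splits the localization sequence. That sequence was known to be short exact, see \cite{HL16,DHKSV}, but we need a splitting that commutes with $c$.

Third, $\se$ and a lowering operator $\sff$ act on $\bigoplus_nT_n$ and satisfy $\sff\se-\se\sff=m$. A kernel for $\se$ would recur with period $m$, and would then force a graded piece of $T_n$ to have infinite length. We compute the commutator by Nakajima's method of localizing it on the diagonal \cite{Nak}, see also \cite{Neg}. Relations of this type are known for Hilbert schemes of curves \cite{Ren}, for Higgs bundles \cite{HMMS} and for sheaves on surfaces \cite{MMSV}.

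The closest earlier work is \cite{DHKSV}. We take from it the operator $\se$, the plan of letting $\se$ act on a copy of $\Psi_n\otimes\Q[u]$ in the homology of the whole stack, the use of periodicity, and the observation in Step~1 of Proposition~\ref{prop:ss}. Both proofs start from Theorem~\ref{thm:BPS}, which defines the BPS sheaf and concerns one slope at a time.

From there, \cite{DHKSV} characterizes the BPS summand microlocally on $S\times\A^1$. It must therefore construct Hecke operators on the threefold and compare them with those on the surface, which relies on the theory of shifted Lagrangian classes. It then inverts $\se$ by a trace argument, using the description in \cite{MMSV} of the Hall algebra of points and a realization of tensoring by a line bundle as a Hecke operator of high length. None of these is needed here, and the threefold plays no role after Proposition~\ref{prop:ss}. We quote no result of \cite{DHKSV}, and we do not address its other theorems, such as those on coproducts and tautological generation.

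\subsection{Conventions}\label{sec:conv}
Sheaves on $S$ are coherent with proper support, and are also viewed on $\overline S$. We rescale $H$ to be integral. The slope of a one-dimensional sheaf is $\mu(F)=\chi(F)/(H\cdot c_1(F))$. Stacks are classical, except in \S\ref{sec:corr} and \S\ref{sec:Hecke}. Cohomology has rational coefficients.

Every stack of finite type whose homology we take is the quotient of a quasi-projective scheme by a linearized action of a linear group. For such a stack $\cX$, with a map $\rho\colon\cX_{\mathrm{red}}\to B$, we write
\[
h(\cX)=\bigoplus_ih^i(\cX)[-i],\qquad h^i(\cX)=\pH^i(\rho_*\DQ_\cX).
\]
Each $h^i(\cX)$ is a mixed Hodge module, so it has finite length, and it vanishes for $i\ll0$. The usual operations of Borel--Moore homology come from morphisms of complexes on $B$, and so apply to $h$. We use proper pushforward, smooth pullback, the long exact sequence of a closed substack, homotopy invariance and the action of $\HH^*(\cX)$.

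We omit the shifts and Tate twists in these operations, as well as the factor $\mathbb L^{\alpha^2/2}$ in Theorem~\ref{thm:BPS}(a), which is the same for all $n$ and $H$. Here $\mathbb L=\HH_c^*(\A^1)$. Forgetting the Hodge structure is exact and faithful. Hence identities between morphisms, inclusions of subobjects and invertibility can be tested on perverse sheaves, and locally on $B$. We always do so.

\section{BPS sheaves and tautological classes}

\subsection{Tautological classes}\label{sec:taut}
Let $\cF$ be a family of sheaves on $S$ parametrized by a stack $\cX$, and let $R\Gamma$ denote the direct image to $\cX$. Set
\[
\tau=\sum_k\tau_k=\ch R\Gamma(\cF\otimes A)-\ch R\Gamma(\cF),\qquad
u=\tau_1,\qquad c=2\tau_0\tau_2-\tau_1^2,
\]
with $\tau_k\in\HH^{2k}(\cX)$. The class $\tau$ is additive in exact sequences. Tensoring $\cF$ by a line bundle $L$ from $\cX$ multiplies it by $\exp c_1(L)$. For one-dimensional sheaves of class $\gamma$ we have $\tau_0=\gamma\cdot\beta>0$. Thus $u$ is the first Chern class of a line bundle on which scalar automorphisms act with nonzero weight.

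Let $a\colon\BGm\times\cX\to\cX$ be an action, and write $\HH^*(\BGm)=\Q[z]$. Call an even class $y$ \emph{regular} if, on each connected component of $\cX$, the leading coefficient of the polynomial $a^*y\in\HH^*(\cX)[z]$ is a nonzero rational number.

\begin{example}\label{ex:regular}\hfill
\begin{enumerate}
\item Suppose that $\cF=\cF_1\oplus\cF_2$, with both summands one-dimensional, and that a line $L$ acts by $\cF\mapsto(L\otimes\cF_1)\oplus\cF_2$. Put $m_j=\tau_0(\cF_j)$. Then $a^*c$ has leading term $\big((m_1+m_2)m_1-m_1^2\big)z^2=m_1m_2z^2$, so $c$ is regular.
\item Suppose that $L$ acts by $\cF\mapsto L\otimes\cF$, with $\cF$ one-dimensional. Then $a^*u=u+\tau_0z$ and $a^*c=c$. So every element of $\Q[c][u]$ that is monic in $u$ is regular.
\item The Euler class of a vector bundle of pure nonzero weight is regular.
\end{enumerate}
\end{example}

The next lemma is a relative form of \cite[prop.~13.4]{AB}.

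\begin{lemma}\label{lem:AB}
Let $g\colon\cX_{\mathrm{red}}\to W$ be a map to a variety, with $\cX$ of finite type. Let $K$ be a perverse sheaf on $\cX$, or the dualizing complex. Then a regular class acts injectively on $V=\bigoplus_i\pH^i(g_*K)$.
\end{lemma}

\begin{proof}
The maps $a$ and $\pr\colon\BGm\times\cX\to\cX$ are smooth of relative dimension $-1$. Both restrict to the identity along the $\Gm$-torsor $\varepsilon\colon\cX\to\BGm\times\cX$. It follows that $g\circ a=g\circ\pr$. It also follows that $a^*K\cong\pr^*K$: for the dualizing complex this is smoothness, and on perverse sheaves $\varepsilon^*[1]$ is fully faithful.

Pullback by $a$ therefore gives a map $V\to V[z]$, which is injective because $a\varepsilon=\mathrm{id}$. It intertwines $y$ with $a^*y$. A polynomial with invertible leading coefficient acts injectively on $V[z]$.
\end{proof}

\subsection{The BPS sheaf}\label{sec:BPS}
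Let $\nu=(\gamma,k)$ range over the classes of one-dimensional sheaves of a fixed slope. Let $\cM^\sst_\nu$ be the stack of semistable sheaves of class $\nu$, with good moduli space $M_\nu$. Let $\widetilde\cM_\nu^\sst$ be the stack of pairs $(F,\phi)$, where $F\in\cM_\nu^\sst$ and $\phi$ is an endomorphism of $F$. These are the semistable sheaves on $S\times\A^1$. Write $\tilde p\colon\widetilde\cM_\nu^\sst\to\widetilde M_\nu$ for the good moduli space, and $\kappa$ for the maps that forget $\phi$.

The direct sum maps $\oplus$ on good moduli spaces are finite. Scalar endomorphisms define a closed immersion
\[
i\colon\A^1\times M_\nu\to\widetilde M_\nu.
\]
Its image $D$ is the locus where $\phi$ has only one eigenvalue, since $\phi$ is a scalar on a stable pair. The stack $\widetilde\cM_\nu^\sst$ carries the Donaldson--Thomas perverse sheaf $\varphi_\nu$. All we use about it is the following theorem, which holds for monodromic mixed Hodge modules.

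\begin{theorem}[\cite{K,Bu}]\label{thm:BPS}\hfill
\begin{enumerate}
\item There is an isomorphism $\kappa_*\varphi_\nu\cong\DQ_{\cM_\nu^\sst}\otimes\mathbb L^{\gamma^2/2}$.
\item The complex $\tilde p_*\varphi_\nu$ lies in perverse degrees $\geqslant1$. Its truncation in degree $1$ is $i_*(\Q_{\A^1}\boxtimes\BPS_\nu)$, for a pure Hodge module $\BPS_\nu$ on $M_\nu$.
\item Put $K_\nu=i_*(\Q_{\A^1}\boxtimes\BPS_\nu)\otimes\Q[u]$. The maps $K_\nu\to\tilde p_*\varphi_\nu$ given by \textup{(b)} and by the action of $u$ extend to an isomorphism
\[
\bigoplus_{\ell\geqslant1}\Sym^\ell_\oplus\Big(\bigoplus_\nu K_\nu\Big)\cong\bigoplus_\nu\tilde p_*\varphi_\nu.
\]
Here symmetric powers are formed with the product $\oplus_*(-\boxtimes-)$.\qed
\end{enumerate}
\end{theorem}

Part (a) is dimensional reduction, see \cite[thm.~4.14]{K} and \cite[\S6.2.1]{Bu}. Part (b) defines $\BPS_\nu$, see \cite[prop.~7.2.9, thm.~7.2.14]{Bu}. Part (c) is cohomological integrality \cite[thm.~10.2.11]{Bu}, first proved for quivers in \cite{DM}. When $\nu=(\alpha,n)$ we use the subscript $n$.

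\subsection{Correspondences}\label{sec:corr}
For a representable map $s\colon\cX\to\cY$, let $\HH^k(s)=\Hom(\Q_\cX,s^!\Q_\cY[k])$ be the bivariant group of \cite{FM}. A class $\theta\in\HH^k(s)$ gives a map $s^*\DQ_\cY\to\DQ_\cX[k]$, and so a pullback $\theta^!\colon h(\cY)\to h(\cX)$. If $s$ is proper and $k=0$, then $\theta$ pushes forward to a locally constant function $\deg\theta\in\HH^0(\cY)$, and $s_*\theta^!$ is multiplication by $\deg\theta$.

Given also a proper representable map $t\colon\cX\to\cY'$ over $B$, we obtain an operator $t_*\theta^!$. Such operators compose by taking fibre products and bivariant products. When the stacks are only locally of finite type, $t_*\theta^!$ means the compatible system of maps $h(\cU)\to h(\cU')$, for open substacks $\cU'\subset\cY'$ and $\cU\supset s(t^{-1}\cU')$ of finite type.

A quasi-smooth map $s$ of derived stacks, of virtual relative dimension $d$, has a fundamental class $[s]\in\HH^{-2d}(s)$. These classes are multiplicative under composition and stable under derived base change. For smooth maps and for zero sections of vector bundles they are the usual orientations. See \cite[\S3]{Kh}. In particular, for the derived zero locus of a section of a vector bundle, $[s]$ is the localized Euler class.

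\section{The BPS sheaf and the stack of pure sheaves}

For an open substack $\cU\subset\cM_n$ of finite type, put $T(\cU)=\bigcup_N\ker(c^N)\subset h(\cU)$. We define
\begin{equation}\label{eq:Tn}
T_n=\varprojlim_\cU T(\cU).
\end{equation}
We will see that this system is constant along a cofinal sequence, so that the limit exists.

\subsection{The semistable locus}
Theorem~\ref{thm:BPS} gives a decomposition $\tilde p_*\varphi_n=K_n\oplus K'$, where $K'$ collects the terms with $\ell\geqslant2$. Applying $\pi_*\kappa_*$ and taking perverse cohomology, we get
\[
h(\cM_n^\sst)=P\oplus P',\qquad P=\Psi_n\otimes\Q[u].
\]

\begin{proposition}\label{prop:ss}
We have $T(\cM^\sst_n)=P$.
\end{proposition}

\begin{proof}
The complex $K'$ is a direct summand of a finite sum of complexes $g_*(\Q_{\A^\ell}\boxtimes G)$ with $\ell\geqslant2$. Here $G$ is a direct sum of shifted pure Hodge modules, and $g$ is a finite map
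\[
g\colon\A^\ell\times M_{\nu_1}\times\dots\times M_{\nu_\ell}\to\widetilde M_n,\qquad(w_j,F_j)_j\mapsto\bigoplus_j(F_j,w_j).
\]
Hence $K'$ is a direct sum of shifted semisimple perverse sheaves. The set $g^{-1}(D)$ is the preimage of the diagonal line $\delta\subset\A^\ell$. As $\delta\neq\A^\ell$, no $\pH^j(K')$ has a nonzero subobject supported on $D$.

\smallskip
\emph{Step 1: $P$ is stable under $c$.} Since $K_n$ is supported on $D$, the component $K_n\to K'[4]$ of $c$ factors through the counit $i_*i^!K'[4]\to K'[4]$. For the complex $g_*(\Q_{\A^\ell}\boxtimes G)$, base change identifies $\kappa_*$ of the counit with the tensor product of $\oplus_*G$ and the map
\[
\Q[2-2\ell]=R\Gamma_\delta(\A^\ell,\Q)\to R\Gamma(\A^\ell,\Q)=\Q.
\]
This map is zero, so the component $P\to P'$ of $c$ is zero.

\smallskip
\emph{Step 2: $P$ is torsion.} Fix a degree $j$. Every graded piece of $P$ is a summand of the single perverse sheaf $\bigoplus_k\pH^k(\pi_*\BPS_n)$. So the dimension of $\Hom(P^j,P^{j+4N})$ is bounded independently of $N$. For large $N$, the $N+1$ morphisms $c^ku^{2N-2k}$, with $0\leqslant k\leqslant N$, are therefore linearly dependent on $P^j$. After scaling, a relation has the form $y\,c^k=0$, where $y\in\Q[c][u]$ is monic in $u$. By Example~\ref{ex:regular}(b) and Lemma~\ref{lem:AB}, the class $y$ is injective on $h(\cM_n^\sst)$. Thus $c^k$ kills $P^j$.

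\smallskip
\emph{Step 3: $c$ is injective on $h(\cM_n^\sst)/P$.} On this quotient, $c$ is induced by its component $c'\colon K'\to K'[4]$. We show that $c'$ has a left inverse.

For $N\gg0$, the characteristic polynomial of $\phi$ on $\HH^0(F\otimes A^N)$ annihilates $\phi$, and its coefficients are functions on $\widetilde M_n$. Let $W\to\widetilde M_n$ parametrize its factorizations $Q_1Q_2$ into coprime monic polynomials of positive degree. This map is \'etale, and its image is the complement of $D$. Over $W$ the universal pair splits as $\ker Q_1(\phi)\oplus\ker Q_2(\phi)$, and $\BGm$ acts on $\widetilde\cM_n^\sst\times_{\widetilde M_n}W$ by tensoring the first summand.

By Example~\ref{ex:regular}(a) and Lemma~\ref{lem:AB}, applied to $\varphi_n$, each $\pH^j(c')$ is injective away from $D$. Its kernel is then supported on $D$, and so vanishes. By semisimplicity there is a map $r\colon K'[4]\to K'$ such that $rc'$ induces the identity on all perverse cohomology sheaves. Thus $rc'$ is invertible.
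\end{proof}

\subsection{The unstable strata}
To $F\in\cM_n$ attach the pair $(\mu,d)=(\mu(F_1),H\cdot c_1(F_1))$, where $F_1$ is its maximal destabilizing subsheaf. We have $1\leqslant d\leqslant H\cdot\alpha$, $d\mu\in\Z$ and $\mu\geqslant\mu(F)$. So the pairs that occur for unstable $F$ can be listed as a lexicographically increasing sequence, indexed by $j\geqslant1$.

Let $\cU_0=\cM_n^\sst$, and let $\cU_j$ be the locus where the pair is at most the $j$th one. By semicontinuity of Harder--Narasimhan polygons and boundedness \cite[\S2.3, thm.~3.3.7]{HL}, these are open substacks of finite type. They exhaust $\cM_n$.

Fix $j\geqslant1$, with pair $(\mu,d)$. Let $\cZ$ be the stack of pairs $(F_1,F_2)$ of total class $(\alpha,n)$, where $F_1$ is semistable with invariants $(\mu,d)$, and $F_2$ is pure with all Harder--Narasimhan slopes less than $\mu$. It is of finite type. At each of its points, $F_1$ and $F_2$ are nonzero and $\Hom(F_1,F_2)=0$. Let $\BGm$ act on $\cZ$ by tensoring $F_1$, and let $\cZ^+\to\cZ$ be the stack of extensions
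\[
0\to F_1\to F\to F_2\to0.
\]

If $F\in\cU_j$, a subsheaf with invariants $(\mu,d)$ can only be the maximal destabilizing one. Hence the forgetful map $\iota\colon\cZ^+\to\cU_j$ is a relative Quot scheme that is injective on points. It is unramified because $\Hom(F_1,F_2)=0$. It is therefore a closed immersion, with complement $\cU_{j-1}$. Let $\cC$ be its normal cone.

\begin{lemma}\label{lem:cone}
There is a vector bundle $E$ on $\cZ$, of weight $-1$, with the following properties.
\begin{enumerate}
\item There is a map $g\colon E^\vee\to\cZ^+$ over $\cZ$ that is a torsor under a vector bundle.
\item The cone $\cC$ is a closed subcone of $E|_{\cZ^+}$.
\item We have $\langle b,v\rangle=0$ for all closed points $b\in E^\vee$ and $v\in\cC_{g(b)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The perfect complex $R\Hom(\cF_1,\cF_2)[1]$ on $\cZ$ has amplitude $[0,1]$. Represent it by a map of vector bundles $E\to E'$, and keep only the parts of weight $-1$. By Serre duality, $R\Hom(\cF_2,\cF_1)[1]$ is represented by $E'^\vee\to E^\vee$ in degrees $-1,0$. So $\cZ^+$ is the quotient stack $E^\vee/E'^\vee$, which proves (a).

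For (b) we use the obstruction theory of Quot schemes \cite[\S2.2, \S2.A]{HL}. Let $I$ be the ideal of $\cZ^+$. The obstruction to extending the subsheaf $\cF_1\subset\cF$ over $V(I^2)$, with flat quotient, is a section of
\[
\mathcal{E}xt^1(\cF_1,\cF_2\otimes I/I^2)=\ker(E\otimes I/I^2\to E'\otimes I/I^2),
\]
where the Ext sheaf is relative to $\cZ^+$. View it as a map $E^\vee\to I/I^2$, with image $J/I^2$. The obstruction vanishes modulo $J$, so the subsheaf extends over $V(J)$. The universal property of $\cZ^+$ gives $J=I$. Hence $E^\vee\to I/I^2$ is onto, which proves (b). Moreover, the fibres of $\cC$ lie in $\Ext^1(F_1,F_2)\subset E$.

For (c) we may assume that $v\neq0$. Let $(R,\mathfrak m)$ be the local ring of a smooth chart of $\cU_j$ at a point over $g(b)$, and view $v$ as an $R$-linear form $I\to\CC$. By the Artin--Rees lemma, for $N\gg0$ the surjection
\[
R'=R/(\ker v+\mathfrak m^N)\to R''=R/(I+\mathfrak m^N)
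\]
has kernel $\CC$. By naturality, $v\in\Ext^1(F_1,F_2)$ is the obstruction to extending $\cF_1$ from $R''$ to $R'$ as a subsheaf of $\cF$. Up to sign, its image under the connecting map to $\Ext^2(F_1,F_1)$ is the obstruction to extending $\cF_1$ as an abstract sheaf. This image is $\bar b\circ v$, where $\bar b\in\Ext^1(F_2,F_1)$ is the class of $b$.

Let $Y$ be the support of $F_1$. The tangent map of the determinant is the trace \cite[\S3]{STV}, see also \cite{Mu,Ar}. Therefore $\operatorname{tr}(\bar b\circ v)\in\HH^2_Y(S,\cO_S)$ is, up to sign, the obstruction to extending the line bundle $\det\cF_1$ together with its trivialization outside $Y$. Over an Artin ring with maximal ideal $\mathfrak n$, deformations of such a pair are classified by $\HH^1_Y(S,1+\mathfrak n\otimes\cO_S)$. The logarithm identifies this group with $\mathfrak n\otimes\HH^1_Y(S,\cO_S)$. So every deformation extends, and the trace is zero. Finally, the Serre pairing $\langle b,v\rangle$ is, up to sign, the image of this trace under
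\[
\HH^2_Y(S,\cO_S)\cong\HH^2_Y(\overline S,\omega_{\overline S})\to\HH^2(\overline S,\omega_{\overline S})=\CC.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:strata}
The restriction $T(\cU_j)\to T(\cU_{j-1})$ is an isomorphism.
\end{proposition}

\begin{proof}
Homotopy invariance gives $h(\cZ)\cong h(E^\vee)\cong h(\cZ^+)$. By additivity, $\iota^*c$ is the pullback of the class $c$ of the family $\cF_1\oplus\cF_2$ on $\cZ$. So Lemma~\ref{lem:AB} and Example~\ref{ex:regular}(a),(c) show that $c$ and the Euler class $\eu(E)$ are injective on $h(\cZ^+)$.

Consider the Gysin map
\[
\Phi\colon h(\cU_j)\xrightarrow{\ \mathrm{sp}\ }h(\cC)\longrightarrow h(E|_{\cZ^+})\cong h(\cZ^+).
\]
The specialization $\mathrm{sp}$ is the product with the generator of $\HH_1^{\mathrm{BM}}(\Gm)$, followed by the boundary map of the deformation to the normal cone. The map $\Phi$ commutes with $c$. Since $\mathrm{sp}\circ\iota_*$ is the pushforward by the zero section, we have $\Phi\iota_*=\eu(E)$.

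We claim that the image of $\Phi$ lies in the image of $\eu(E)$. Let $W\subset E^\vee$ be the complement of the zero section. The tautological linear form $E|_W\to\cO_W$ is onto. By Lemma~\ref{lem:cone}(c), the pullback of $\cC$ to $W$ lies set-theoretically in its kernel $E_0$. The pushforward $h(E_0)\to h(E|_W)$ is multiplication by the Euler class of the trivial line bundle, so it is zero. Hence $g^*\Phi$ restricts to zero on $W$. Now the sequence
\[
h(\cZ)\xrightarrow{\ \eu(E^\vee)\ }h(E^\vee)\longrightarrow h(W)
\]
is exact, and $\eu(E^\vee)=\pm\eu(E)$. The claim follows.

Thus $r=\eu(E)^{-1}\Phi$ is well defined. It commutes with $c$ and satisfies $r\iota_*=\mathrm{id}$. The long exact sequence of $\iota$ then shows that $r$ and the restriction define an isomorphism of $\Q[c]$-modules
\[
h(\cU_j)\cong h(\cZ^+)\oplus h(\cU_{j-1}).
\]
The first summand has no torsion.
\end{proof}

\begin{theorem}\label{thm:torsion}
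The limit $T_n$ exists. For every polarization, restriction to $\cM_n^\sst$ is a $\Q[u]$-linear isomorphism of graded mixed Hodge modules $T_n\cong\Psi_n\otimes\Q[u]$.
\end{theorem}

\begin{proof}
The $\cU_j$ are cofinal among the open substacks of finite type. Apply Propositions~\ref{prop:ss} and~\ref{prop:strata}.
\end{proof}

\section{Hecke operators of length one}\label{sec:Hecke}

\subsection{The Hecke correspondence}
We now give $\cM_n$ its usual derived structure, as an open substack of the stack of perfect complexes. Let $\cP_n$ be the derived stack parametrizing a point $x\in S$, a line $L$ and an exact triangle
\[
F\to F'\to L\otimes\cO_x,\qquad F\in\cM_n,\quad F'\in\cM_{n+1}.
\]
The projections $p_-\colon\cP_n\to\cM_n$ and $p_+\colon\cP_n\to\cM_{n+1}$ commute with the maps to $B$. Put $\lambda=c_1(L)$.

\begin{lemma}\label{lem:degree}
The maps $p_\pm$ are proper, representable and quasi-smooth of virtual relative dimension $1$. We have
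\[
\deg\big(x^*\beta\cdot[p_-]\big)=m,\qquad\deg\big(\lambda\cdot[p_+]\big)=n+1+\alpha^2/2.
\]
\end{lemma}

\begin{proof}
A pure one-dimensional sheaf has homological dimension one. So, over an open substack $\cU$ of finite type, the universal sheaf is resolved by vector bundles $W_1\to W_0$ of equal rank on $\cU\times\overline S$.

A point of $\cP_n$ over $F'$ is a nonzero map $x^*F'\to L$. Thus $\cP_n$ is the derived zero locus of $W_1\to L$ in the bundle of quotient lines of $W_0$. A point over $F$ is a nonzero map $L\otimes\cO_x\to F[1]$, because the extension is pure exactly when it does not split. Since $\omega_S$ is trivial, this is the same as a nonzero map $L\to x^*F[-1]$. Thus $\cP_n$ is also the derived zero locus of $L\to W_0$ in the bundle of lines in $W_1$. This proves the first assertion.

The degrees can be computed over a closed point, using the projective bundle formula to push forward to $\overline S$. For $p_+$, the class $\lambda\cdot\eu(W_1^\vee\otimes L)$ pushes forward to $c_2(W_1^\vee-W_0^\vee)=\ch_2(F')+\alpha^2/2$. By Riemann--Roch, $\ch_2(F')$ has degree $n+1$. For $p_-$, the class $\eu(W_0\otimes L^\vee)$ pushes forward to $c_1(W_0-W_1)=\alpha$.
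\end{proof}

We define two operators of cohomological degree zero by
\[
\se=(p_+)_*\big(x^*\beta\cdot[p_-]\big)^!,\qquad\sff=(p_-)_*\big(\lambda\cdot[p_+]\big)^!.
\]
The first raises $n$ by one and the second lowers it by one. By the proof above, each is composed of a smooth pullback, a localized Euler class, a Chern class and a proper pushforward. So they are morphisms of mixed Hodge modules, and the Tate twists cancel. Let $\sigma$ be the isomorphism induced by $-\otimes A\colon\cM_n\to\cM_{n+m}$.

\subsection{The action on the torsion}\label{sec:pencil}
The next two statements are local on $B$. Given a point of $B$, choose a pencil $(C_w)_{w\in\PP^1}$ in $|A|$ whose base locus is finite and disjoint from that cycle. In both proofs we remove the base locus from $S$ and shrink $B$ accordingly. Then $A|_S=\psi^*\cO(1)$ for a morphism $\psi\colon S\to\PP^1$ with fibres $C_w$. Since $A$ is ample, no proper curve in $S$ lies in a fibre.

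\begin{lemma}\label{lem:action}
The operators $\se$, $\sff$ and $\sigma^{\pm1}$ act on $\bigoplus_nT_n$. The operator $\se$ commutes with $u$ and with $\sigma$.
\end{lemma}

\begin{proof}
The exact sequence $0\to\cO\to A^{\oplus2}\to A^{\otimes2}\to0$ on $S$ shows that $\cF$ and $\cF\otimes A$ have the same class $\tau$. So $\sigma$ commutes with $c$. Tensoring by $A$ identifies $\cP_n$ with $\cP_{n+m}$, compatibly with $x$ and $p_\pm$. So $\sigma$ commutes with $\se$.

The class $x^*\beta$ comes from $\PP^1$, so its square is zero. Additivity of $\tau$ gives
\[
p_+^*\tau-p_-^*\tau=\exp(\lambda)\cdot x^*\beta.
\]
This difference is killed by $x^*\beta$, so $\se$ commutes with $u$ and $c$. It also follows that $(p_+^*c-p_-^*c)^2=0$. Hence $p_-^*c^{N+1}$ is a multiple of $p_+^*c^N$, and $\sff$ maps $\ker c^N$ into $\ker c^{N+1}$.
\end{proof}

\subsection{The Weyl relation}

\begin{proposition}\label{prop:Weyl}
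We have $\sff\se-\se\sff=m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the two composites agree off the diagonal.} Consider the derived stack parametrizing points $x,y\in S$, lines $L_1,L_2$ and an exact triangle of perfect complexes
\[
F''\to F'\to(L_1\otimes\cO_x)\oplus(L_2\otimes\cO_y),
\]
such that the fibres $F_1$ of $F'\to L_1\otimes\cO_x$ and $F_2$ of $F'\to L_2\otimes\cO_y$ lie in $\cM_n$. Then $F_1$ is an extension of $L_2\otimes\cO_y$ by $F''$, and $F_2$ is an extension of $L_1\otimes\cO_x$ by $F''$. Let $s$ and $t$ be the maps that record $F_1$ and $F_2$.

The triangle is determined by its second arrow, and also by its connecting arrow. Hence the open substacks where $F'\in\cM_{n+1}$ and where $F''\in\cM_{n-1}$ are, respectively, the derived fibre products
\[
\cX_+=\cP_n\times_{\cM_{n+1}}\cP_n,\qquad\cX_-=\cP_{n-1}\times_{\cM_{n-1}}\cP_{n-1}.
\]
By \S\ref{sec:corr}, we have $\sff\se=t_*\theta_+^!$ and $\se\sff=t_*\theta_-^!$, where
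\[
\theta_\pm=x^*\beta\cdot c_1(L_2)\cdot[s|_{\cX_\pm}].
\]
In particular, $\theta_+$ and $\theta_-$ agree on $\cX_\circ=\cX_+\cap\cX_-$. Lemma~\ref{lem:degree} gives
\begin{equation}\label{eq:deg}
\deg\theta_+-\deg\theta_-=m(n+1+\alpha^2/2)-m(n+\alpha^2/2)=m.
\end{equation}

At a point of $\cX_\pm$, the sheaves $F_1$ and $F_2$ are identified outside $\{x,y\}$. So they are subsheaves of a common sheaf of rational sections. On $\cX_+$, the complex $F''$ is a pure sheaf exactly when $F_1+F_2=F'$. On $\cX_-$, the torsion subsheaf of $F'=(F_1\oplus F_2)/F''$ is $(F_1\cap F_2)/F''$. In both cases, $\cX_\circ$ is the locus where $F_1\neq F_2$.

\smallskip
\emph{Step 2: the difference is a scalar.} From here on we use classical truncations, which have the same bivariant groups. Let $\cX$ be the stack parametrizing $w\in\PP^1$, sheaves $F_1,F_2\in\cM_n$ and an injection $F_2\hookrightarrow F_1(C_w)$. Define $s,t\colon\cX\to\cM_n$ as before.

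Over $(F_1,w)$, the stack $\cX$ is the Quot scheme of length $m$ quotients of $F_1(C_w)$. The functor $\mathcal{E}xt^1(-,\cO)$ is a duality on flat families of pure one-dimensional sheaves. So over $(F_2,w)$, the stack $\cX$ is the Quot scheme of length $m$ quotients of $\mathcal{E}xt^1(F_2,\cO)$. Hence $s$ and $t$ are proper and representable. The canonical injections $F_1\hookrightarrow F_1(C_w)$ form a closed substack $\Delta\cong\cM_n\times\PP^1$, on which $s=t$.

The equation of $C_{\psi(x)}$ kills $L_1\otimes\cO_x$. Taking $w=\psi(x)$, we thus get maps $q_\pm\colon\cX_\pm\to\cX$ from the inclusions
\[
F_2\subset F'\subset F_1(C_w),\qquad F_2\subset F''(C_w)\subset F_1(C_w).
\]
They commute with $s$ and $t$, so they are proper. They agree on $\cX_\circ$, and $q_\pm^{-1}(\cX\smallsetminus\Delta)=\cX_\circ$ by Step~1. Therefore the class
\[
\theta=(q_+)_*\theta_+-(q_-)_*\theta_-\in\HH^0(s)
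\]
vanishes on $\cX\smallsetminus\Delta$. By the long exact sequence for $s^!\Q$, it is pushed forward from $\Delta$. Since $s=t$ on $\Delta$, we conclude from \eqref{eq:deg} that
\[
\sff\se-\se\sff=t_*\theta^!=s_*\theta^!=\deg\theta=m.\qedhere
\]
\end{proof}

\section{Proof of Toda's conjecture}

\begin{lemma}\label{lem:Weyl}
Let $(V_n)_{n\in\Z}$ be objects of finite length in a $\Q$-linear Abelian category, and let $m>0$ be an integer. Let $\se\colon V_n\to V_{n+1}$ and $\sff\colon V_n\to V_{n-1}$ satisfy $\sff\se-\se\sff=m$. Suppose that there are isomorphisms $\sigma\colon V_n\to V_{n+m}$ commuting with $\se$. Then $\se\colon V_n\to V_{n+1}$ is an isomorphism for every $n$.
\end{lemma}

\begin{proof}
Let $N_n\subset V_n$ be the kernel of $\se$, and suppose that $N_n\neq0$. Using $\sigma$, we get $N_{n+k}\neq0$ for every positive multiple $k$ of $m$. The identity $\se\sff^j=\sff^j\se-jm\,\sff^{j-1}$ shows that, on $N_{n+k}$,
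\[
\se^k\sff^k=(-m)^kk!,\qquad\se^{k+1}\sff^k=0.
\]
So $\sff^k(N_{n+k})\subset V_n$ is killed by $\se^{k+1}$ but not by $\se^k$. The increasing chain of subobjects $\ker\se^k\subset V_n$ then never stabilizes, which contradicts finite length.

Hence $\se$ is injective for every $n$, and the length of $V_n$ is a nondecreasing function of $n$. It is also periodic, so it is constant. Thus $\se$ is bijective.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n$ be any integer.
\begin{enumerate}
\item For every polarization $H$, restriction to the semistable locus identifies $\Psi_n$ with $T_n/uT_n$. In particular, $\Psi_n$ does not depend on $H$.
\item The Hecke operator $\se$ induces an isomorphism of complexes of mixed Hodge modules
\[
\Psi_n\cong T_n/uT_n\xrightarrow{\ \se\ }T_{n+1}/uT_{n+1}\cong\Psi_{n+1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:torsion}, since $T_n$ and $u$ are defined without $H$. For (b), fix a cohomological degree $i$. The mixed Hodge modules $V_n=T_n^i$ have finite length by Theorem~\ref{thm:torsion}. By Lemma~\ref{lem:action} and Proposition~\ref{prop:Weyl}, they satisfy the hypotheses of Lemma~\ref{lem:Weyl}. So $\se\colon T_n\to T_{n+1}$ is an isomorphism, and it commutes with $u$ by Lemma~\ref{lem:action}.
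\end{proof}

Taking the Euler characteristic of the stalk of each summand at a point of $B$ gives \cite[conj.~1.2]{T23} for $S\times\A^1$.

\end{document}
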